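\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{Approximating Nash Equilibria of Quantum Games in \\ Subexponential Time via a Best-Response Observable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a quantum game each player submits a $d \times d$ density matrix, and a joint measurement determines the payoffs. We give the first algorithm for approximate Nash equilibria of general-sum quantum games whose running time is subexponential in $d$. For $m$ players with payoffs in $[0,1]$, it deterministically finds an $\varepsilon$-Nash equilibrium in time $\exp\big(\sqrt{d}\,(m\log d/\varepsilon)^{O(1)}\big)$. The social welfare of the output is at least that of the best exact equilibrium, less $\varepsilon$. For two players with different dimensions, only the smaller dimension appears under the square root.

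The main tool is an observable on $O(\log d/\varepsilon^3)$ copies of the opponent's strategy that estimates the value of a best response. It never underestimates this value, even when the copies are entangled. We combine it with a constructive form of the argmax rounding of Jeronimo, Wu, and Xu (2026). The same observable shows that two-player equilibria of near-optimal welfare can be found in quasi-polynomial time if and only if near-optimal solutions of Best Separable State can.
\end{abstract}

\section{Introduction}
A theorem of Lipton, Markakis, and Mehta~\cite{LMM} says that every $d\times d$ bimatrix game has an $\varepsilon$-Nash equilibrium in which each player mixes uniformly over $O(\log d/\varepsilon^2)$ actions. Trying all such mixtures takes quasi-polynomial time. This paper asks whether approximate equilibria can be found in less than exponential time when the game is quantum. In a non-interactive quantum game~\cite{JW,BW}, two players independently prepare states $\rho$ and $\sigma$ of dimension $d$. They receive the payoffs $\Tr A(\rho\otimes\sigma)$ and $\Tr B(\rho\otimes\sigma)$, where $A$ and $B$ are given Hermitian matrices. Bimatrix games are the case of diagonal $A$ and $B$.

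Sampling still shows that a mixture of $O(\log d/\varepsilon^2)$ pure states suffices. However, a pure state is now an arbitrary unit vector in $\C^d$, so the resulting search takes time $\exp(\widetilde O(d))$ for fixed $\varepsilon$. In fact, every list of candidate strategies that is fixed before seeing the game must have exponential size (Proposition~\ref{prop:list}). To our knowledge, no algorithm with running time $\exp(o(d))$ was known for general-sum quantum games and small constant $\varepsilon$.

We break this barrier by turning the equilibrium conditions into a single measurement. The obstacle is that these conditions range over a continuum of deviations. The value of a best response is the largest eigenvalue of a matrix that depends on the opponent's unknown state. We show that this eigenvalue is approximated by the expectation of one explicit, bounded observable on logarithmically many copies of that state (Theorem~\ref{thm:obs}).

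\subsection*{Algorithmic Applications}

\paragraph{Two-Player Games.} Suppose the players have dimensions $d_1\le d$ and $0\preceq A,B\preceq I$. We compute an $\varepsilon$-Nash equilibrium in deterministic time
\[
\exp\left(\sqrt{d_1}\,(\log d/\varepsilon)^{O(1)}\right).
\]
Its social welfare is at least that of every exact equilibrium, less $\varepsilon$ (Theorem~\ref{thm:nash}). We make no assumption on the rank, sparsity, or entanglement of $A$ and $B$.

We do not obtain a quasi-polynomial algorithm, and whether one exists remains open. For equilibria with the above welfare guarantee, we prove that this question is equivalent to the same question for the search version of Best Separable State, the optimization problem behind the class $\mathrm{QMA}(2)$ (Proposition~\ref{prop:equiv}).

\paragraph{Many Players.} For $m$ players of dimension $d$, the same guarantees hold with running time $\exp\big(\sqrt d\,(m\log d/\varepsilon)^{O(1)}\big)$ (Theorem~\ref{thm:multi}).

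\subsection{Related Work}

\paragraph{Classical Games.} Sparse approximate strategies go back to Alth\"ofer~\cite{Alt} and to~\cite{LMM}. Alon et al.~\cite{ALSV} and Barman~\cite{Bar} obtain faster algorithms for structured games by covering the payoff vectors of $A+B$. Quasi-polynomial time is necessary in general, under the exponential time hypothesis for PPAD~\cite{Rub}. For equilibria of near-optimal welfare it is necessary under the usual exponential time hypothesis~\cite{BKW}. Both lower bounds apply to quantum games as well.

\paragraph{Quantum Games.} Bostanci and Watrous~\cite{BW} prove that approximating a quantum Nash equilibrium, with the accuracy given as part of the input, is PPAD-complete. They also ask for a Lemke--Howson-type algorithm in the non-interactive two-player case; our method is not of that type. Efficient algorithms are known for zero-sum games~\cite{JW}, and for polymatrix zero-sum games and coarse correlated equilibria~\cite{LPSV}. For general-sum games, a numerical method was recently proposed in~\cite{HAM}.

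\paragraph{Best Separable State.} This is the problem of maximizing $\ip{u\otimes v}{M(u\otimes v)}$ over unit vectors $u,v\in\C^d$. Barak, Kothari, and Steurer~\cite{BKS} gave an $\exp(\widetilde O(\sqrt d))$-time algorithm under a perfect-completeness promise. Jeronimo, Wu, and Xu~\cite{JWX} removed the promise by proving optimal de Finetti theorems, and theirs is the work closest to ours. Their algorithm approximates the optimal \emph{value}. Its analysis rounds at the global maximum of a high-degree polynomial, which they do not need to compute. Section~\ref{sec:opt} takes from~\cite{JWX} the relaxation, the rounding inequality with its dependence on the smaller dimension, and the idea of reaching many copies through a symmetry test. What we add there is a local search that outputs the state, which is essential when the goal is to find an equilibrium.

\subsection{Techniques}

\paragraph{Measuring a Best Response.} Let $H$ be the average payoff of one register of the first player against $q$ registers of the second. We trace the first register out of $H^p$ and take the $p$th root. The result is an operator-valued Schatten $p$-norm, and for $p$ of order $\log d$ it tracks the largest eigenvalue of the payoff matrix. Operator concavity gives a lower bound that holds on all states. Counting how many copies $H^p$ can disturb gives an upper bound on tensor powers. Tracing out an amplified witness is an idea familiar from quantum proof systems and the quantum OR lemma~\cite{MW,Aar,HLM}.

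\paragraph{Finding the Equilibrium.} As in the program of Mangasarian and Stone~\cite{MS}, we maximize the total payoff minus the two best-response values. The observable turns this objective into an expectation value on $q$ copies of each strategy. By the matrix form of the approximate Carath\'eodory theorem~\cite{Bar}, the first strategy may be taken to have logarithmic rank. It then has a purification of dimension $\widetilde O(d_1)$, where a general strategy would need $d_1^2$. The exponent of our search grows with the square root of this dimension, so the rank reduction is what makes the algorithm subexponential.

\subsection{Organization}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:obs} constructs the observable, and Section~\ref{sec:opt} shows how to optimize an observable over tensor powers. Section~\ref{sec:nash} proves the two-player result. Section~\ref{sec:ext} treats more players, and Section~\ref{sec:lb} gives two barriers.

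\section{Notation}\label{sec:not}
All spaces are finite-dimensional complex Hilbert spaces, and $\ip{x}{y}$ is conjugate-linear in $x$. We use $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_{S_p}$ for the Schatten $p$-norm. The set of density matrices on $\X$ is $\D(\X)$, and $[x]:=xx^*$. We write $\log$ for the binary logarithm.

For $\tau\in\D(\Y^{\otimes q})$, let $\bar\tau\in\D(\Y)$ be the average of its $q$ one-register marginals. For operators $A,B$ on $\X\otimes\Y$ and states $\rho\in\D(\X)$, $\sigma\in\D(\Y)$, put
\[
A(\sigma):=\Tr_{\Y}\big(A(I\otimes\sigma)\big),\qquad B(\rho):=\Tr_{\X}\big(B(\rho\otimes I)\big).
\]
If $0\preceq A\preceq I$, then $0\preceq A(\sigma)\preceq I$ and $\|A(\sigma)\|=\max_{\rho}\Tr A(\rho\otimes\sigma)$.

Inputs have rational entries, and running times omit a factor polynomial in their bit length. We describe the algorithms in exact arithmetic; Remark~\ref{rem:prec} addresses precision.

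\section{A Best-Response Observable}\label{sec:obs}
We need two standard properties of $t\mapsto t^{1/p}$ for $p\ge1$; see~\cite[Chapter V]{Bha}. If $0\preceq X\preceq Y$ and $V$ is an isometry, then
\begin{align}
X^{1/p}\preceq Y^{1/p}\qquad\text{and}\qquad V^*X^{1/p}V\preceq (V^*XV)^{1/p}. \label{eq:op}
\end{align}
In the next theorem the number of copies does not depend on the dimension of $\Y$.

\begin{theorem}\label{thm:obs}
Let $0\preceq A\preceq I$ act on $\X\otimes\Y$, where $\dim\X\le d$ and $d\ge2$. For $0<\eta\le 1/10$, set $p=\lceil \ln d/\eta\rceil$ and $q=\lceil p/\eta^2\rceil$. On $\X\otimes\Y^{\otimes q}$, let $A_j$ denote $A$ acting on $\X$ and the $j$th copy of $\Y$. Define
\[
H:=\frac1q\sum_{j=1}^qA_j,\qquad T_A:=\big(\Tr_{\X}H^p\big)^{1/p}.
\]
Then $0\preceq T_A\preceq e^{\eta}I$, and
\begin{enumerate}
\item[(a)] $\Tr(T_A\tau)\ge\|A(\bar\tau)\|$ for every $\tau\in\D(\Y^{\otimes q})$;
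\item[(b)] $\Tr(T_A\,\sigma^{\otimes q})\le\|A(\sigma)\|+5\eta$ for every $\sigma\in\D(\Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $0\preceq H\preceq I$, we have $0\preceq T_A\preceq d^{1/p}I\preceq e^\eta I$.

(a) Let $x$ be a unit top eigenvector of $A(\bar\tau)$, and let $V$ be the isometry $y\mapsto x\otimes y$. Computing the partial trace in a basis that contains $x$ shows that $\Tr_\X H^p\succeq V^*H^pV$. By~\eqref{eq:op},
\[
T_A\succeq (V^*H^pV)^{1/p}\succeq V^*HV .
\]
Finally, $\Tr(V^*HV\tau)=\ip{x}{A(\bar\tau)x}=\|A(\bar\tau)\|$.

(b) Write $\lambda=\|A(\sigma)\|$. Attach an auxiliary space to each copy of $\Y$, on which $H$ acts trivially, and let $\phi$ be a purification of $\sigma$. Let $P_j$ project the $j$th enlarged copy onto $\phi$. The operator $N=\sum_j(I-P_j)$ counts the copies that are orthogonal to $\phi$. Let $\Pi$ be its spectral projection onto the eigenvalues $0,1,\ldots,p$.

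We have $P_jA_jP_j=A(\sigma)\otimes P_j$, so $\|A_j^{1/2}P_j\|\le\sqrt\lambda$. For a unit vector $\psi$ in the range of $\Pi$, Minkowski's inequality gives
\begin{align*}
\ip{\psi}{H\psi}^{1/2}
&\le\Big(\frac1q\sum_j\|A_j^{1/2}P_j\psi\|^2\Big)^{1/2}+\Big(\frac1q\sum_j\|A_j^{1/2}(I-P_j)\psi\|^2\Big)^{1/2}\\
&\le\sqrt\lambda+\sqrt{\ip{\psi}{N\psi}/q}\ \le\ \sqrt\lambda+\eta .
\end{align*}
Hence $\|\Pi H\Pi\|\le(\sqrt\lambda+\eta)^2\le\lambda+3\eta$.

Each $A_j$ commutes with $P_k$ for $k\ne j$, so one application of $H$ raises $N$ by at most one. Take a unit vector $e\in\X$ and put $\psi_e=e\otimes\phi^{\otimes q}$. Then $H^r\psi_e$ lies in the range of $\Pi$ for all $r\le p$, and therefore
\[
\ip{\psi_e}{H^p\psi_e}=\ip{\psi_e}{(\Pi H\Pi)^p\psi_e}\le(\lambda+3\eta)^p .
\]
Summing over an orthonormal basis of $\X$ yields $\Tr(T_A^p\sigma^{\otimes q})\le d(\lambda+3\eta)^p$. By the scalar Jensen inequality,
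\[
\Tr(T_A\sigma^{\otimes q})\le d^{1/p}(\lambda+3\eta)\le e^\eta(\lambda+3\eta)\le\lambda+5\eta .
\]
The last step uses $\lambda\le1$ and $\eta\le1/10$.
\end{proof}

\section{Optimizing over Tensor Powers}\label{sec:opt}
For a Hermitian $M$ on $\C^a\otimes\C^b$, let $h(M)$ be the maximum of $\ip{u\otimes v}{M(u\otimes v)}$ over unit vectors $u$ and $v$. The following is a search version of the two-sided theorem of~\cite{JWX}.

\begin{theorem}\label{thm:bss}
Let $a,b\ge2$, $\|M\|\le1$, and $0<\delta\le1$. Unit vectors $u,v$ with $\ip{u\otimes v}{M(u\otimes v)}\ge h(M)-\delta$ can be found deterministically in time $(ab)^{O(\sqrt a/\delta)}$.
\end{theorem}

\begin{proof}
Set
\[
n=\lceil4\sqrt a/\delta\rceil,\qquad \mu=(8ab)^{-n},\qquad t=\mu/(8n^2).
\]
On $(\C^a)^{\otimes n}\otimes(\C^b)^{\otimes n}$, let $M_{ij}$ denote $M$ acting on the $i$th copy of $\C^a$ and the $j$th copy of $\C^b$. The operator $K=n^{-2}\sum_{i,j}M_{ij}$ preserves $\mathrm{Sym}^n(\C^a)\otimes\mathrm{Sym}^n(\C^b)$. Compute its largest eigenvalue $\lambda$ on this subspace, together with a unit eigenvector $\Psi$. The subspace contains every vector $u^{\otimes n}\otimes v^{\otimes n}$, so $\lambda\ge h(M)$. Define
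\[
P(u,v):=\ip{u^{\otimes n}\otimes v^{\otimes n}}{\Psi}.
\]
We run a local search on $|P|$ over pairs of unit vectors.

\emph{Initialization.} Some standard basis vector $e=e_{i_1}\otimes\cdots\otimes e_{i_n}\otimes e_{j_1}\otimes\cdots\otimes e_{j_n}$ has $|\ip{e}{\Psi}|\ge(ab)^{-n/2}$. For independent uniform signs $r_k,r_k'$, the symmetry of $\Psi$ gives
\[
\E\Big[\prod_{k}r_kr'_k\cdot P\Big(\sum_kr_ke_{i_k},\sum_kr'_ke_{j_k}\Big)\Big]=(n!)^2\ip{e}{\Psi}.
\]
Both arguments of $P$ have norm at most $n$. Trying all $4^n$ sign patterns and normalizing, we find unit vectors with $|P(u,v)|\ge(n!/n^n)^2(ab)^{-n/2}\ge\mu$.

\emph{Stopping rule.} Given the current pair, contract $\Psi$ with $n-1$ copies of $u$ and $n-1$ copies of $v$, and divide by $P(u,v)$. The resulting vector $\Phi\in\C^a\otimes\C^b$ has $\ip{u\otimes v}{\Phi}=1$, so
\[
\Phi=u\otimes v+x\otimes v+u\otimes y+\Xi,\qquad x\perp u,\quad y\perp v,\quad \Xi\in u^\perp\otimes v^\perp .
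\]
We stop if $\|x\|,\|y\|\le1/n$ and every Schmidt coefficient of $\Xi$ is at most $2/n$. As $\Xi$ has Schmidt rank at most $a-1$, we then have
\[
\|\Phi-u\otimes v\|^2\le\frac{2+4(a-1)}{n^2}\le\frac{\delta^2}{4}.
\]
By symmetry, all $n^2$ terms of $\ip{u^{\otimes n}\otimes v^{\otimes n}}{K\Psi}$ are equal. Thus $K\Psi=\lambda\Psi$ implies
\begin{align}
\lambda=\ip{u\otimes v}{M\Phi}. \label{eq:eig}
\end{align}
Consequently, at termination $\ip{u\otimes v}{M(u\otimes v)}\ge\lambda-\delta/2\ge h(M)-\delta/2$.

\emph{Progress.} Suppose the stopping rule fails. We show how to multiply $|P|$ by at least $1+t^2/4$. For unit vectors $\xi\perp u$ and $\zeta\perp v$, and scalars $z,z'$, expand
\begin{align}
\frac{P(u+z\xi,\,v+z'\zeta)}{P(u,v)}=\sum_{j,k=0}^n\binom nj\binom nk\,\bar z^{\,j}\,\overline{z'}^{\,k}\,c_{jk}. \label{eq:exp}
\end{align}
Each $c_{jk}$ is the inner product of a unit vector with $\Psi$, divided by $P(u,v)$. Hence $|c_{jk}|\le1/\mu$. Moreover, $c_{00}=1$, $c_{10}=\ip{\xi}{x}$, and $c_{11}=\ip{\xi\otimes\zeta}{\Xi}$.

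If $\|x\|>1/n$, take $\xi=x/\|x\|$, $z=t$, and $z'=0$. The modulus of~\eqref{eq:exp} is at least
\[
1+t-(nt)^2/\mu=1+7t/8 .
\]
Normalizing $u+t\xi$ divides this by $(1+t^2)^{n/2}\le1+t/8$, which leaves at least $1+t/2$. The case $\|y\|>1/n$ is symmetric.

Otherwise, choose Schmidt vectors $\xi,\zeta$ of $\Xi$ with $c_{11}>2/n$. Average~\eqref{eq:exp} over $(z,z')=(\omega t,\bar\omega t)$ with $\omega\in\{1,i,-1,-i\}$. Only the terms with $j\equiv k\pmod 4$ survive. Apart from $(0,0)$ and $(1,1)$, they all have $j+k\ge4$, and their total modulus is at most
\[
\frac1\mu\sum_{r\ge4}\binom{2n}{r}t^r\le\frac{(2nt)^4}{\mu}\le\frac{t^2}{4}.
\]
So for one of the four values of $\omega$, the modulus of~\eqref{eq:exp} is at least $1+2nt^2-t^2/4\ge1+7nt^2/4$. Normalizing both vectors divides this by $(1+t^2)^n\le1+5nt^2/4$, which leaves at least $1+nt^2/4$.

Since $\mu\le|P|\le1$ throughout, there are $O(t^{-2}\log(1/\mu))=(ab)^{O(n)}$ steps. Each step takes time $(ab)^{O(n)}$, as does the computation of $\Psi$.
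\end{proof}

The dimension $b$ does not appear in the exponent. We can therefore place many copies of a vector in the second register and tie them to the first register by swap tests.

\begin{theorem}\label{thm:power}
Let $T$ be Hermitian on $(\C^D)^{\otimes q}\otimes\C^{D'}$, with $D\ge2$ and $\|T\|\le1$, and let $0<\delta\le1$. For unit vectors $u\in\C^D$ and $w\in\C^{D'}$, write
\[
f(u,w):=\ip{u^{\otimes q}\otimes w}{T(u^{\otimes q}\otimes w)}.
\]
A pair with $f(u,w)\ge\max f-\delta$ can be found deterministically in time $(D^qD')^{O(q\sqrt D/\delta^2)}$.
\end{theorem}

\begin{proof}
Add one more copy of $\C^D$, and let $S_j$ swap it with the $j$th of the original copies. Regard
\[
M:=I\otimes T-\frac2\delta\sum_{j=1}^q(I-S_j)
\]
as an operator on $\C^a\otimes\C^b$ with $a=D$ and $b=D^qD'$. Then $\|M\|\le5q/\delta$. The swaps fix $u\otimes u^{\otimes q}\otimes w$, so $h(M)\ge\max f$. Apply Theorem~\ref{thm:bss} to $\delta M/(5q)$ with accuracy $\delta^2/(10q)$. Within the stated time we obtain unit vectors $u,v$ such that
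\[
\ip{v}{Tv}-\frac{2\kappa}{\delta}\ge\max f-\frac\delta2,\qquad\text{where }\ \kappa:=\sum_j\big(1-\ip{v}{[u]_jv}\big).
\]
Here $[u]_j$ is the projection $[u]$ acting on the $j$th copy.

These projections commute, so their product $Q$ satisfies $\|Qv\|^2\ge1-\kappa$. Write $Qv=\|Qv\|\,u^{\otimes q}\otimes w$ with $w$ a unit vector, chosen arbitrarily if $Qv=0$. Then
\[
\big\|[v]-[u^{\otimes q}\otimes w]\big\|_{S_1}=2\sqrt{1-\|Qv\|^2}\le2\sqrt\kappa .
\]
Using $2\sqrt\kappa\le2\kappa/\delta+\delta/2$, we conclude that $f(u,w)\ge\ip{v}{Tv}-2\sqrt\kappa\ge\max f-\delta$.
\end{proof}

\begin{remark}\label{rem:prec}
No spectral gap or exact eigenvector is needed in Theorem~\ref{thm:bss}. It suffices to have a unit vector $\Psi$ in the symmetric subspace and a number $\lambda\ge h(M)-\delta/8$ with $\|K\Psi-\lambda\Psi\|\le\mu\delta/8$. Then~\eqref{eq:eig} holds up to $\delta/8$. The quantities $\mu$, $t^2$, and $\delta$ are all inverse-polynomial in the running time, and the inequalities above have slack. Hence eigenvectors, singular vectors, and normalizations need only be computed to inverse-polynomial accuracy. The same holds for the matrix root in Theorem~\ref{thm:obs}.
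\end{remark}

\section{Computing Approximate Nash Equilibria}\label{sec:nash}

\textbf{Quantum Games.} A two-player quantum game is a pair of operators $0\preceq A,B\preceq I$ on $\X\otimes\Y$. We assume $\dim\X=d_1$ and $\dim\Y=d$, with $2\le d_1\le d$. The players choose $\rho\in\D(\X)$ and $\sigma\in\D(\Y)$. The social welfare is
\[
W(\rho,\sigma):=\Tr(A+B)(\rho\otimes\sigma)\in[0,2].
\]

\begin{definition}[$\varepsilon$-Nash Equilibrium]
The pair $(\rho,\sigma)$ is an $\varepsilon$-Nash equilibrium if
\[
\Tr A(\rho\otimes\sigma)\ge\|A(\sigma)\|-\varepsilon\qquad\text{and}\qquad\Tr B(\rho\otimes\sigma)\ge\|B(\rho)\|-\varepsilon .
\]
For $\varepsilon=0$ it is a Nash equilibrium.
\end{definition}

Nash equilibria exist by Kakutani's theorem, and they form a compact set. Let $W^*$ be the largest welfare among them.

\begin{theorem}\label{thm:nash}
For $0<\varepsilon\le1/2$, an $\varepsilon$-Nash equilibrium of $(A,B)$ with welfare at least $W^*-\varepsilon$ can be computed deterministically in time
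\[
\exp\left(\sqrt{d_1}\,(\log d/\varepsilon)^{O(1)}\right).
\]
\end{theorem}

Put $\theta=\varepsilon/4$. Our objective is that of Mangasarian and Stone~\cite{MS}, with a small bonus for welfare:
\[
G(\rho,\sigma):=(1+\theta)W(\rho,\sigma)-\|A(\sigma)\|-\|B(\rho)\| .
\]

\begin{lemma}\label{lem:G}
If $G(\rho,\sigma)\ge\theta W^*-\theta\varepsilon$, then $(\rho,\sigma)$ is an $\varepsilon$-Nash equilibrium and $W(\rho,\sigma)\ge W^*-\varepsilon$.
\end{lemma}
\begin{proof}
We have $G=\theta W-R$, where $R$ is the sum of the two players' nonnegative gains from a best response. Thus $R\le2\theta+\theta\varepsilon\le\varepsilon$, and $\theta W\ge G\ge\theta(W^*-\varepsilon)$.
\end{proof}

To bound the rank of $\rho$ we use the following form of Maurey's lemma~\cite{Pis}.

\begin{theorem}[Approximate Carath\'eodory Theorem for Matrices~\cite{Bar}]\label{thm:cara}
Let $2\le p<\infty$, and let $Y_1,\ldots,Y_k$ be real matrices with $\|Y_i\|_{S_p}\le\gamma$. Every matrix in their convex hull is within $\eta$, in Schatten $p$-norm, of the average of a multiset of $O(p\gamma^2/\eta^2)$ of them.
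\end{theorem}

A complex $d\times d$ matrix can be written as a real $2d\times2d$ matrix with the same operator norm. Taking $p=\log(2d)$ and $\gamma=2$, we see that $O(\log d/\eta^2)$ terms approximate any convex combination of complex $d\times d$ contractions to within $\eta$ in operator norm.

\begin{lemma}\label{lem:rank}
For $0<\eta\le1$ there are strategies $\rho,\sigma$ with $G(\rho,\sigma)\ge\theta W^*-3\eta$, such that $\rho$ has rank at most $s=O(\log d/\eta^2)$.
\end{lemma}
\begin{proof}
Let $(\hat\rho,\sigma)$ be a Nash equilibrium of welfare $W^*$, so that $G(\hat\rho,\sigma)=\theta W^*$. Write $\hat\rho=\sum_k\alpha_k[x_k]$ with all $\alpha_k>0$. Every $[x_k]$ is a best response to $\sigma$, and $B(\hat\rho)=\sum_k\alpha_kB([x_k])$. By Theorem~\ref{thm:cara}, some average $\rho$ of at most $s$ of the states $[x_k]$ has $\|B(\rho)-B(\hat\rho)\|\le\eta$. Replacing $\hat\rho$ by $\rho$ leaves the first player's payoff unchanged. It changes each of $W$ and $\|B(\cdot)\|$ by at most $\eta$.
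\end{proof}

From now on fix $\eta=\varepsilon^2/56$, and let $q=O(\log d/\eta^3)$ be as in Theorem~\ref{thm:obs}. That theorem gives an observable $T_A$ on $\Y^{\otimes q}$. With the roles of $\X$ and $\Y$ exchanged, it gives an observable $T_B$ on $\X^{\otimes q}$. On $\X^{\otimes q}\otimes\Y^{\otimes q}$ define
\begin{align}
L:=\frac{1+\theta}{q^2}\sum_{i,j=1}^q(A+B)_{ij}\ -\ I\otimes T_A\ -\ T_B\otimes I . \label{eq:L}
\end{align}
Since $-2e^\eta I\preceq L\preceq2(1+\theta)I$, we have $\|L\|\le3$.

\begin{lemma}\label{lem:L}
For all $\alpha\in\D(\X^{\otimes q})$, $\beta\in\D(\Y^{\otimes q})$, $\rho\in\D(\X)$, and $\sigma\in\D(\Y)$,
\[
\Tr L(\alpha\otimes\beta)\le G(\bar\alpha,\bar\beta)\qquad\text{and}\qquad\Tr L(\rho^{\otimes q}\otimes\sigma^{\otimes q})\ge G(\rho,\sigma)-10\eta .
\]
\end{lemma}
\begin{proof}
In the state $\alpha\otimes\beta$, the first term of~\eqref{eq:L} has expectation $(1+\theta)W(\bar\alpha,\bar\beta)$. Apply part (a) of Theorem~\ref{thm:obs} to the other two terms for the first inequality, and part (b) for the second.
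\end{proof}

\begin{algorithm}[ht]
\caption{Approximate Nash equilibrium of a quantum game $(A,B)$}\label{alg:nash}
\begin{algorithmic}[1]
\STATE Set $\eta=\varepsilon^2/56$. Take $q$ from Theorem~\ref{thm:obs} and $s$ from Lemma~\ref{lem:rank}.
\STATE Compute $T_A$, $T_B$, and $L$.
\STATE Extend $L$ to $(\X\otimes\C^s)^{\otimes q}\otimes\Y^{\otimes q}$, acting trivially on the copies of $\C^s$.
\STATE Apply Theorem~\ref{thm:power} to $L/3$ with $\delta=\eta/3$, obtaining $u\in\X\otimes\C^s$ and $w\in\Y^{\otimes q}$.
\STATE Return $\rho=\Tr_{\C^s}[u]$ and $\sigma=\overline{[w]}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
We analyze Algorithm~\ref{alg:nash}. Let $F(u,w)$ be the expectation of $L$ in the state $u^{\otimes q}\otimes w$.

\emph{Completeness:} Let $(\rho_0,\sigma_0)$ be the pair from Lemma~\ref{lem:rank}. By its rank bound, $\rho_0$ has a purification $u_0\in\X\otimes\C^s$. The state $\sigma_0^{\otimes q}$ is a mixture of pure states, so for some unit vector $w_0$,
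\[
F(u_0,w_0)\ge\Tr L(\rho_0^{\otimes q}\otimes\sigma_0^{\otimes q})\ge G(\rho_0,\sigma_0)-10\eta\ge\theta W^*-13\eta .
\]
The pair found by the algorithm therefore has $F(u,w)\ge\theta W^*-14\eta=\theta W^*-\theta\varepsilon$.

\emph{Soundness:} The returned strategies satisfy
\[
G(\rho,\sigma)\ge\Tr L(\rho^{\otimes q}\otimes[w])=F(u,w)
\]
by Lemma~\ref{lem:L}, however entangled $w$ may be. Lemma~\ref{lem:G} now gives both guarantees.

\emph{Running time:} Forming $L$ takes time $d^{O(q)}$. Theorem~\ref{thm:power} is invoked with $D=d_1s$ and $D'=d^q$. The logarithm of the total time is thus $O\big(q^2\sqrt{d_1s}\,\log(ds)/\eta^2\big)=\sqrt{d_1}\,(\log d/\varepsilon)^{O(1)}$.
\end{proof}

\section{Extension to Many Players}\label{sec:ext}
An $m$-player quantum game consists of operators $0\preceq A^{(1)},\ldots,A^{(m)}\preceq I$ on $(\C^d)^{\otimes m}$. For a profile $\rho=\rho_1\otimes\cdots\otimes\rho_m$, player $i$ receives $\Tr A^{(i)}\rho$. Her best-response value is $\|A^{(i)}(\rho_{-i})\|$, where $\rho_{-i}=\bigotimes_{j\ne i}\rho_j$. Equilibria, the welfare $W\in[0,m]$, and $W^*$ are defined as before.

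\begin{theorem}\label{thm:multi}
For $m,d\ge2$ and $0<\varepsilon\le1/2$, an $\varepsilon$-Nash equilibrium with welfare at least $W^*-\varepsilon$ can be computed deterministically in time $\exp\big(\sqrt d\,(m\log d/\varepsilon)^{O(1)}\big)$.
\end{theorem}

\begin{proof}
Set $\theta=\varepsilon/(2m)$, $\eta=\theta\varepsilon/(13m^2)$, and
\[
G(\rho)=(1+\theta)W(\rho)-\sum_i\|A^{(i)}(\rho_{-i})\| .
\]
As in Lemma~\ref{lem:G}, it suffices to find a profile with $G(\rho)\ge\theta W^*-\theta\varepsilon$.

Apply Theorem~\ref{thm:obs} to each $A^{(i)}$, with $\Y$ the joint space of the other players. On $q$ copies of the whole profile, let $L$ be $(1+\theta)\sum_iA^{(i)}$ acting on the first copy, minus $\sum_iT_{A^{(i)}}$. Then $\|L\|\le2m$, and every profile satisfies
\begin{align}
G(\rho)-5m\eta\le\Tr L\rho^{\otimes q}\le G(\rho). \label{eq:multi}
\end{align}

Next, start from an equilibrium of welfare $W^*$ and reduce the ranks one player at a time. With the other strategies fixed, form the block-diagonal matrix whose blocks are the matrices $A^{(j)}(\rho_{-j})$ for $j\ne i$ and the $m$ payoffs. It is linear in $\rho_i$, has size at most $m(d+1)$, and is a contraction. By Theorem~\ref{thm:cara}, we can replace $\rho_i$ by a state of rank at most $s=O(\log(md)/\eta^2)$ while moving each block by at most $\eta$. This changes $G$ by at most $3m\eta$. After $m$ replacements we have a profile $\rho^0$ with all ranks at most $s$ and $G(\rho^0)\ge\theta W^*-3m^2\eta$.

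To keep the dimension small, we store the strategies in a direct sum. A unit vector $u=\sum_ie_i\otimes x_i\in\C^m\otimes\C^d\otimes\C^s$ encodes the profile $\rho(u)$ whose $i$th strategy is $\Tr_{\C^s}[x_i/\|x_i\|]$. This strategy is arbitrary if $x_i=0$. On $q'=q\lceil m\ln(mq/\eta)\rceil$ copies of this space, define an observable $L'$ that is block diagonal in the $q'$ labels from $\{1,\ldots,m\}$. If every label occurs at least $q$ times, the block is $L$, with the first $q$ copies labeled $i$ serving as the registers of player $i$. Otherwise the block is $-2mI$.

Then $\|L'\|\le2m$. Let $\pi(u)$ be the probability that every label occurs at least $q$ times in $q'$ independent draws from $(\|x_i\|^2)_i$. We have
\begin{align}
\ip{u^{\otimes q'}}{L'u^{\otimes q'}}=\pi(u)\Tr L\rho(u)^{\otimes q}-2m\big(1-\pi(u)\big)\le G(\rho(u)). \label{eq:enc}
\end{align}
Encode $\rho^0$ by a vector $u_0$ with all $\|x_i\|^2=1/m$. Split the draws into $q$ equal groups. A given group misses a given label with probability at most $\eta/(mq)$, so $\pi(u_0)\ge1-\eta$. By~\eqref{eq:multi}, the left side of~\eqref{eq:enc} at $u_0$ is at least $G(\rho^0)-9m\eta$.

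Theorem~\ref{thm:power}, with $D=mds$ and $D'=1$, maximizes the left side of~\eqref{eq:enc} to within $\eta$ in the stated time. Its output $u$ satisfies
\[
G(\rho(u))\ge\theta W^*-(3m^2+9m+1)\eta\ge\theta W^*-\theta\varepsilon. \qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}
We first show that no game-independent enumeration of strategies, as used in~\cite{LMM}, can run in subexponential time.

\begin{proposition}\label{prop:list}
Let $\mathcal S\subset\D(\C^d)$. Suppose every game on $\C^d\otimes\C^d$ has a $\frac14$-Nash equilibrium whose first strategy lies in $\mathcal S$. Then $|\mathcal S|\ge3^{d-1}$.
\end{proposition}
\begin{proof}
For a unit vector $x$, consider the game $A=[x]\otimes I$, $B=0$. Some $\rho\in\mathcal S$ must satisfy $\ip{x}{\rho x}\ge3/4$. Let $y$ be the top eigenvector of $\rho$. Its other eigenvalues are at most $1/4$, so
\[
\tfrac34\le|\ip xy|^2+\tfrac14\big(1-|\ip xy|^2\big),
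\]
that is, $|\ip xy|^2\ge2/3$. For fixed $y$, a uniformly random $x$ satisfies this with probability $3^{-(d-1)}$.
\end{proof}

The second barrier ties the welfare guarantee to Best Separable State.

\begin{proposition}\label{prop:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every fixed $\varepsilon>0$, an $\varepsilon$-Nash equilibrium of a two-player quantum game with welfare at least $W^*-\varepsilon$ can be found in quasi-polynomial time.
\item[(ii)] For every fixed $\delta>0$, given a Hermitian $M$ with $\|M\|\le1$, a product state on which $M$ has expectation at least $h(M)-\delta$ can be found in quasi-polynomial time.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i), and take $A=B=(I+M)/2$. A product state attaining $h(M)$ is a Nash equilibrium, so $W^*=1+h(M)$. Running the algorithm with $\varepsilon=\delta$ gives (ii).

Assume (ii), and let $\varepsilon\le1/2$. The operator $L$ of~\eqref{eq:L} has dimension at most $d^{2q}$, which is quasi-polynomial for fixed $\varepsilon$. Lemma~\ref{lem:L}, applied to an equilibrium of welfare $W^*$, shows that $h(L)\ge\theta W^*-10\eta$. Find a product state $\alpha\otimes\beta$ on which $L$ has expectation at least $h(L)-\eta$. By Lemma~\ref{lem:L} again, $G(\bar\alpha,\bar\beta)\ge\theta W^*-11\eta$. Lemma~\ref{lem:G} now gives (i).
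\end{proof}

The first reduction preserves the dimension. Hence any improvement of the exponent $1/2$ in Theorem~\ref{thm:nash} that keeps the welfare guarantee gives the same exponent for Best Separable State. We do not know whether finding an arbitrary approximate equilibrium is easier.

\end{document}
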